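\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}

\begin{document}

\title[Units, irreducibility and factoriality]{Units, irreducibility and factoriality in cluster algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gei{\ss}, Leclerc and Schr\"oer on the units of a cluster algebra, the irreducibility of cluster variables, and factoriality. The proof starts from the definitions. In particular, the Laurent phenomenon is proved rather than quoted. We obtain it, in the sharp form required here, from one congruence in a local ring.
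\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm


\section{Introduction and main results}

\subsection{Introduction}
Gei{\ss}, Leclerc and Schr\"oer \cite{GLS} determined the units of a cluster algebra of geometric type, showed that its cluster variables are irreducible, and deduced a criterion for factoriality. Their proof depends on two theorems of Fomin and Zelevinsky: the Laurent phenomenon \cite[Theorem~3.1]{FZ1}, and the fact that coefficients never occur in denominators \cite[Proposition~11.2]{FZ2}. Arguments from later work \cite{CKQ,P} shorten the deduction, so that most of the remaining difficulty lies in these two theorems.

In this note we shorten the proof as a whole. An observation on two adjacent clusters (Lemma~\ref{adjacent}) is used twice. The first use gives both theorems of Fomin and Zelevinsky in one induction, and the second gives the units and the irreducibility together. No theorem on cluster algebras is assumed.

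\subsection{Seeds and cluster algebras}
Our setting is that of \cite{GLS}. The ground ring $K$ is $\Z$ or a field of characteristic $0$. Fix integers $m \ge p \ge n \ge 1$ with $m>1$, and let $\cF$ be the fraction field of a polynomial ring over $K$ in $m$ variables. Put $[a]_+ := \max(a,0)$.

A \emph{seed} $(\by,C)$ consists of a \emph{cluster} $\by = (y_1,\ldots,y_m)$ of elements of $\cF$, algebraically independent over $K$, and a matrix $C = (c_{ij}) \in M_{m,n}(\Z)$. The upper $n \times n$ block of $C$ has to be skew-symmetrizable, and the graph on $\{1,\ldots,m\}$ joining $i$ and $j$ whenever $c_{ij} \ne 0$ has to be connected. Thus $c_{jk}$ and $-c_{kj}$ have the same sign for $j,k \le n$, and no column of $C$ is zero. For $1 \le k \le n$ set
$$
M_k^\pm := \prod_{i=1}^m y_i^{[\pm c_{ik}]_+}
\text{\;\;\; and \;\;\;}
P_k := M_k^+ + M_k^-.
$$
The monomials $M_k^+$ and $M_k^-$ are distinct and coprime, and they do not involve $y_k$.

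The \emph{mutation} $\mu_k$ is the involution on seeds which replaces $y_k$ by the element $y_k'$ given by the \emph{exchange relation} $y_ky_k' = P_k$, and replaces $c_{ij}$ by
$$
c_{ij}' :=
\begin{cases}
-c_{ij} & \text{if $k \in \{i,j\}$},\\
c_{ij} + \frac12\left(|c_{ik}|c_{kj} + c_{ik}|c_{kj}|\right) & \text{otherwise}.
\end{cases}
$$
Fix a seed $(\bx,B)$ and consider all seeds $(\by,C)$ reached from it by sequences of mutations. Their entries $y_1,\ldots,y_n$ are the \emph{cluster variables}, and the entries $y_i = x_i$ with $i>n$ are the \emph{coefficients}. The \emph{cluster algebra} $\cA = \cA(\bx,B)$ is generated by the cluster variables over
$$
L := K[x_{n+1}^{\pm1},\ldots,x_p^{\pm1},x_{p+1},\ldots,x_m].
$$
Exchange relations contain no minus signs. Hence, for any cluster $\by$ of $\cA$,
\begin{equation}\label{positive}
\text{each cluster variable equals $f/g$ with } f,g \in \N[y_1,\ldots,y_m] \setminus \{0\}.
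\end{equation}

\subsection{The Laurent phenomenon}
For a cluster $\by$ put
$$
\cL_\by := L[y_1^{\pm1},\ldots,y_n^{\pm1}]
\text{\;\;\; and \;\;\;}
\cL_{\by,\Z} := \Z[y_1^{\pm1},\ldots,y_n^{\pm1},y_{n+1},\ldots,y_m],
$$
and write $\by^a := y_1^{a_1} \cdots y_n^{a_n}$ for $a \in \Z^n$. The following theorem is proved in Section~\ref{SecLaurent}.

\begin{Thm}[{\cite{FZ1,FZ2}}]\label{Laurent}
For every cluster $\by$ of $\cA$, all cluster variables lie in $\cL_{\by,\Z}$. Hence $\cA \subseteq \cL_\by$.
\end{Thm}

\subsection{Main results}
We prove the three main statements of \cite{GLS} under their original hypotheses. Two clusters are \emph{disjoint} if they have no cluster variable in common.

\begin{Thm}[{\cite[Theorem~1.3]{GLS}}]\label{Main1}
The group of units of $\cA$ is
$$
L^\times = \left\{ \lambda x_{n+1}^{a_{n+1}} \cdots x_p^{a_p} \mid \lambda \in K^\times,\ a_i \in \Z \right\},
$$
and every cluster variable is irreducible in $\cA$.
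\end{Thm}

\begin{Thm}[{\cite[Theorem~1.4]{GLS}}]\label{Main2}
Suppose that a factorial subalgebra $U \subseteq \cA$ contains $L$ and two disjoint clusters $\by$ and $\bz$. Then
$$
U = \cA = \cL_\by \cap \cL_\bz.
$$
Consequently $\cA$ is factorial, and its cluster variables are prime.
\end{Thm}

\begin{Cor}[{\cite[Corollary~1.5]{GLS}}]\label{Main3}
If $\cA$ is factorial, then the following hold:
\begin{itemize}
\item[(i)] $\cA = \cL_\by \cap \cL_\bz$ for all disjoint clusters $\by$ and $\bz$.
\item[(ii)] $\cA = \cL_\by \cap \cL_{\by_1} \cap \cdots \cap \cL_{\by_n}$ for every seed $(\by,C)$ of $\cA$, where $\by_k$ is the cluster of $\mu_k(\by,C)$.
\end{itemize}
\end{Cor}

\subsection{Comparison with earlier proofs}
The main simplification is in Section~\ref{SecLaurent}. As in \cite{FZ1}, we consider three consecutive mutations
\begin{equation}\label{path}
(y_j',y_k) \overset{\mu_j}{\longleftrightarrow}
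(y_j,y_k) \overset{\mu_k}{\longleftrightarrow}
(y_j,y_k') \overset{\mu_j}{\longleftrightarrow}
(y_j'',y_k'),
\end{equation}
where only the entries $j$ and $k$ of each cluster are shown. Call the four Laurent rings $\cL_0,\ldots,\cL_3$. The proofs in \cite{FZ1} and \cite[Section~3.3]{FWZ} apply the induction hypothesis to $\cL_1$ and $\cL_3$. This puts $y_j''$ in a denominator, so one has to expand $y_j''$ in $\cL_0$ and show that it is coprime to $y_j$. The recent treatment of Laurent phenomenon algebras in \cite[Section~3]{D} relies on the same coprimality.

We apply the induction hypothesis to $\cL_2$ as well. By Lemma~\ref{adjacent}, the variable $y_j''$ then never has to be inverted. Its expansion, its coprimality with $y_j$, and the separate treatment of paths of length three all disappear, and one congruence modulo $y_j$ remains. The argument also works without inverting the coefficients, so the second induction of \cite[Proposition~11.2]{FZ2} is not needed.

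The ingredients have the following sources. Lemma~\ref{adjacent} is due to Berenstein, Fomin and Zelevinsky \cite[Lemma~4.1]{BFZ}. They reach the Laurent phenomenon from it by finding generators for upper bounds in rank two and proving that upper bounds of coprime seeds are mutation invariant. We need neither step. The auxiliary coefficient comes from \cite[Section~3.3]{FWZ}, and Equation~\eqref{ratio} is a case of \cite[Proposition~3.9]{FZ4}. Working in codimension one is also the principle of the geometric proof by Gross, Hacking and Keel \cite{GHK}, which uses blow-ups of toric varieties.

Sections~\ref{SecUnits} and~\ref{SecFactorial} condense known arguments. The exclusion of negative exponents in Section~\ref{SecUnits} appears in the proof of \cite[Lemma~3.7]{CKLP} and in \cite[Lemma~5.2]{CKQ}, and Pompili \cite[Proposition~2.4]{P} used it, for $p=m$, to find the divisors of cluster monomials. It replaces the two case analyses of \cite[Sections~2 and~3]{GLS}. Section~\ref{SecFactorial} follows the ideas of \cite[Corollary~2.3 and Section~4.1]{GLS}, with a single argument for Theorem~\ref{Main2} and both parts of Corollary~\ref{Main3}.


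\section{Laurent expansions of cluster variables}\label{SecLaurent}

\subsection{Two adjacent clusters}
Let $(\by,C)$ be a seed, let $\by'$ be the cluster of $\mu_k(\by,C)$, and put $S := L[y_i^{\pm1} \mid i \le n,\ i \ne k]$. Then $\cL_\by = S[y_k^{\pm1}]$ and $\cL_{\by'} = S[(y_k')^{\pm1}]$.

\begin{Lem}\label{adjacent}
If $f = \sum_{r} f_ry_k^{-r}$ with $f_r \in S$ lies in $\cL_{\by'}$, then $P_k^r$ divides $f_r$ in $S$ for all $r>0$. In particular,
$\cL_\by \cap \cL_{\by'} \subseteq S[y_k,y_k']$.
\end{Lem}

\begin{proof}
We have $f_ry_k^{-r} = f_rP_k^{-r}(y_k')^r$. Since $y_k'$ is transcendental over the fraction field of $S$, comparing coefficients gives $f_rP_k^{-r} \in S$.
\end{proof}

\subsection{Proof of Theorem~\ref{Laurent}}
The exchange relations do not depend on $K$ or $p$, so we take $K = \Z$ and $p=n$. Then $\cL_\by = \cL_{\by,\Z}$.

Let $z$ be a cluster variable of a seed reached from a seed $\Sigma_0$ by $d$ mutations. We show that $z$ lies in the Laurent ring of $\Sigma_0$ by induction on $d$, for all $m$ and all seeds at once. This is clear for $d \le 1$. Let $d \ge 2$, and let the first two mutations be $\mu_j$ and $\mu_k$. We may assume $j \ne k$, since otherwise they cancel. Put
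$$
\Sigma_1 = (\by,C) := \mu_j(\Sigma_0), \qquad
\Sigma_2 := \mu_k(\Sigma_1), \qquad
\Sigma_3 := \mu_j(\Sigma_2).
$$
We name the variables of $\Sigma_0,\ldots,\Sigma_3$ as in \eqref{path}, and we write $\cL_i$ for the Laurent ring of $\Sigma_i$. Each of $\Sigma_1,\Sigma_2,\Sigma_3$ is at most $d-1$ mutations away from a seed containing $z$.

\emph{Step 1: Two reductions.}
Replacing $C$ by $-C$ changes no exchange relation. So we may assume $q := c_{kj} \ge 0$.

Next, enlarge $\Sigma_1$ by a new coefficient $t$, whose row in the matrix is the $j$th unit vector, and perform the same mutations on the enlarged seed. By \eqref{positive}, all new cluster variables are units in $\Q[y_1,\ldots,y_m,t]_{(t-1)}$, so we can substitute $t=1$ in them and in their inverses. The old rows mutate as before, hence this substitution turns each new exchange relation into the old one. It therefore maps the new $z$ to the old $z$, and the new $\cL_0$ into the old $\cL_0$. Thus it suffices to treat the enlarged seed. We keep the notation $(\by,C)$ for it, with $t$ now the last entry of $\by$. The symbols $M_i^\pm$ and $P_i$ refer to this seed.

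\emph{Step 2: A local ring.}
The ring $\cL_0$ is a localization of the polynomial ring $\Z[y_j',\, y_i \mid i \ne j]$ at a monomial. The binomial $P_j$ has degree one in $t$, with coprime monomials as coefficients. So it is irreducible, and it divides no monomial. Hence $y_j = P_j/y_j'$ is a prime element of $\cL_0$. Let $\cO$ be the localization of $\cL_0$ at the prime ideal $(y_j)$.

By induction we have $z \in \cL_1 \subseteq \cL_0[y_j^{-1}]$. Since $y_j$ is prime, $\cL_0[y_j^{-1}] \cap \cO = \cL_0$. So we only need $z \in \cO$.

By induction we also have $z \in \cL_2 \cap \cL_3$. By Lemma~\ref{adjacent}, $z$ is a polynomial in $y_j$ and $y_j''$ whose coefficients are Laurent polynomials in $y_k'$ and the $y_i$ with $i \ne j,k$. All $y_i$ with $i \ne j$ are units in $\cO$. It remains to check that
$$
y_k' \in \cO^\times \text{\;\;\; and \;\;\;} y_j'' \in \cO.
$$

\emph{Step 3: Reduction modulo $y_j\cO$.}
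We have $y_ky_k' = P_k \equiv P_k|_{y_j=0}$. The last polynomial is non-zero and does not involve $t$, so it is not divisible by $P_j$. Thus $y_k' \in \cO^\times$.

Let $y_jy_j'' = N^+ + N^-$ be the $j$th exchange relation of $\Sigma_2$. The monomials $N^\pm$ do not involve $y_j$, so they are units in $\cO$. As $q \ge 0$, the mutation rule reads $c_{kj}' = -q$ and $c_{ij}' = c_{ij} + q[c_{ik}]_+$ for $i \ne k$. Therefore
\begin{equation}\label{ratio}
\frac{N^+}{N^-}
= (y_k')^{-q} \prod_{i \ne k} y_i^{c_{ij} + q[c_{ik}]_+}
= \frac{M_j^+}{M_j^-} \left( \frac{M_k^+}{y_ky_k'} \right)^{q}.
\end{equation}
The first factor on the right is congruent to $-1$, because $M_j^+ + M_j^- = y_jy_j'$. The second is congruent to $1$. Indeed, this is trivial for $q=0$, and for $q>0$ we have $c_{jk}<0$, so $y_j$ divides $M_k^-$ and $y_ky_k' \equiv M_k^+$. Hence $N^+ + N^- \in y_j\cO$, which means $y_j'' \in \cO$. \qed


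\section{Invertible and irreducible elements}\label{SecUnits}

From now on $K$ and $p$ are arbitrary again.

\begin{proof}[Proof of Theorem~\ref{Main1}]
Let $\by$ be a cluster, and let $u,v \in \cA$ satisfy $uv \in \{1,y_1,\ldots,y_n\}$. By Theorem~\ref{Laurent}, $u$ and $v$ are units of the Laurent polynomial ring $\cL_\by$. Thus
$$
u = \varepsilon\by^a \text{\;\;\; and \;\;\;} v = \eta\by^b
$$
with $\varepsilon,\eta \in L^\times$ and $a,b \in \Z^n$. They also lie in the Laurent rings of all adjacent clusters. If some $a_k$ or $b_k$ were negative, then by Lemma~\ref{adjacent} the binomial $P_k$ would divide a unit of $S$. This is impossible, since a unit of $S$ has only one term.

So $a,b \in \N^n$, and the entries of $a+b$ sum to at most $1$. Hence $a=0$ or $b=0$, that is, $u$ or $v$ lies in $L^\times$. The case $uv=1$ gives $\cA^\times = L^\times$. In particular $y_k$ is not a unit, and the case $uv=y_k$ shows that it is irreducible.
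\end{proof}


\section{Factoriality and upper bounds}\label{SecFactorial}

\begin{Lem}\label{divides}
If one cluster variable divides another in $\cA$, then the two are equal.
\end{Lem}

\begin{proof}
Let $y_i$ divide $z_j$, where $\by$ and $\bz$ are clusters and $i,j \le n$. Theorem~\ref{Main1} gives
$z_j/y_i = \lambda x_{n+1}^{a_{n+1}} \cdots x_p^{a_p}$ with $\lambda \in K^\times$.
By Theorem~\ref{Laurent} this quotient lies in $\cL_{\by,\Z}$, and its inverse lies in $\cL_{\bz,\Z}$. So all $a_s$ vanish and $\lambda = \pm1$. By \eqref{positive} we have $\lambda = 1$.
\end{proof}

\begin{Thm}\label{family}
Let $\cY$ be a non-empty set of clusters such that no cluster variable belongs to all of them. If a factorial subalgebra $U \subseteq \cA$ contains $L$ and all clusters in $\cY$, then
$$
U = \cA = \bigcap_{\by \in \cY} \cL_\by.
$$
\end{Thm}

\begin{proof}
By Theorem~\ref{Laurent} it suffices to show that each element $u$ of the intersection lies in $U$. Fix $\by \in \cY$, and choose a minimal $a \in \N^n$ such that $f := \by^au \in U$. Suppose that $a_i>0$ for some $i$. By minimality, $y_i$ does not divide $f$ in $U$. Since $U$ contains $\cA^\times = L^\times$, the element $y_i$ is irreducible in $U$, and hence prime in $U$.

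Choose $\bz \in \cY$ not containing $y_i$, and $b \in \N^n$ with $\bz^bu \in U$. Then $y_i$ divides $\by^a(\bz^bu) = \bz^bf$ in $U$, so it divides one of $z_1,\ldots,z_n$. This contradicts Lemma~\ref{divides}. Thus $a=0$ and $u \in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2} and Corollary~\ref{Main3}]
Taking $\cY = \{\by,\bz\}$ gives the equalities in Theorem~\ref{Main2}. The cluster variables are then irreducible elements of the factorial ring $\cA$, so they are prime. The case $U = \cA$ is Corollary~\ref{Main3}(i).

For part (ii), take $U = \cA$ and $\cY = \{\by,\by_1,\ldots,\by_n\}$. Since $P_k \ne y_k^2$, we have $y_k' \ne y_k$. So $y_k$ does not belong to $\by_k$, and Theorem~\ref{family} applies.
\end{proof}


\end{document}
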